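\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dW}{\,\mathrm{d}W}
\newcommand{\Df}{\mathbf{D}}
\newcommand{\Sk}{\bm{\delta}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{\underline{#1}}\ }

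\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{asK}{Assumption \emph{Kernels}}
\newtheorem*{asC}{Assumption \emph{Coefficients}}
\newtheorem*{asD}{Assumption \emph{Domination}}
\newtheorem*{asP}{Assumption \emph{Power}}
\numberwithin{equation}{section}

\title[Integration by parts in arbitrary directions for Volterra processes]{Integration by parts in arbitrary directions for stochastic Volterra processes with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the differentiability of $x\mapsto\EE[\varphi(X^x_T)]$, where $X^x$ solves a stochastic Volterra equation with elliptic multiplicative noise and initial curve $x$. Pannier recently established it along a space of directions which shrinks with the H\"older exponent of $\varphi$. We remove this trade-off. If the diffusion kernel dominates the drift kernel and the coefficients have Lipschitz gradients, then every measurable test function of polynomial growth is smoothed along exactly the same directions as in the Gaussian case. No lower bound on the kernel is needed. For kernels of power type, any Hurst parameter and merely $C^1$ coefficients, we obtain a Bismut--Elworthy--Li formula with an It\^o weight. It covers constant directions and the singular direction of the kernel. We also find the sharp condition linking the direction to the modulus of continuity $\omega$ of the gradient of the diffusion coefficient. In particular, $\int_0^1\omega(r)^2\D r/r<\infty$ is the exact condition that guarantees differentiability along all continuous directions. Finally, we show that Pannier's threshold cannot be improved without an additional hypothesis on the kernels.
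\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The natural initial datum of a Stochastic Volterra Equation (SVE)
\begin{equation}\label{eq:SVE}
X^x_t=x(t)+\int_0^tK_b(t,s)b(s,X^x_s)\ds+\int_0^tK_\sigma(t,s)\sigma(s,X^x_s)\dW_s,\qquad t\in[0,T],
\end{equation}
is a whole curve $x:[0,T]\to\RR^d$. Derivatives of expectations with respect to this curve are the sensitivities of rough volatility models to the forward variance. Taken along the kernel $K_\sigma(\cdot,0)$, they also enter the functional It\^o formula and the Kolmogorov equation of the SVE \cite{VZ19,GP25}. For elliptic diffusions, the Bismut--Elworthy--Li (BEL) formula \cite{Bis81,EL94} shows that derivatives with respect to the initial datum exist however irregular the test function is. This paper determines to what extent the same is true for \eqref{eq:SVE}.

\subsection{Goals}
Let $\Phi(x):=\EE[\varphi(X^x_T)]$. We look for Integration By Parts (IBP) formulae
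\begin{equation}\label{eq:IBP_intro}
D\Phi(x)(h)=\EE\big[\varphi(X^x_T)\,\pi^h\big]
\end{equation}
with a weight $\pi^h$ that does not depend on $\varphi$.

For multiplicative noise, the best results we know of are due to Pannier \cite{Pan26}. He proves \eqref{eq:IBP_intro} for Cameron--Martin directions $h=\int_0^\cdot K_\sigma(\cdot,s)h^*(s)\ds$ with $h^*\in L^2$. His main result \cite[Theorem 4.1]{Pan26} concerns the larger space $\Hh_\alpha$ of continuous curves of this form with
\[
\norm{h}_{\Hh_\alpha}^2:=\int_0^Ts^{2\alpha}\abs{h^*(s)}^2\ds<\infty .
\]
It states that $\Phi$ is differentiable along $\Hh_\alpha$ if $\varphi$ is $\beta$-H\"older and $\alpha<\beta/2$. For the kernel $K_H(t,s):=(t-s)^{H-1/2}\one_{s<t}$, constant directions thus require $\beta>2H$, and the direction of the kernel is left as an open problem. Our goal is to dispense with the regularity of $\varphi$ and with the restriction on $h$ at the same time, and to identify the hypotheses that this requires.

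\subsection{Contributions}
We work with the more general observable $\Lambda X^x$, where $\Lambda$ is a continuous linear map from paths to a finite-dimensional space. This includes $X_T^x$, finitely many marginals and time averages. Let $Q(t)$ be the covariance matrix of the Gaussian vector $\Lambda\int_t^TK_\sigma(\cdot,s)\,\D \widetilde W_s$, where $\widetilde W$ is a $d$-dimensional Brownian motion, and let $Q:=Q(0)$.
\medskip

\textbf{(All kernels)} Suppose that $\nabla b,\nabla\sigma$ are Lipschitz and that $K_\sigma$ dominates $K_b$ in an integrated sense, which is automatic if $K_b=K_\sigma$. Theorem~\ref{thm:general} states that an IBP formula holds for all Borel test functions of polynomial growth \emph{if and only if}
\[
\Lambda h\in\Ran Q .
\]
When $Q$ is invertible, $\Phi$ is therefore Fr\'echet differentiable on a weighted $L^2$ space containing every continuous curve. For $\Lambda x=x(T)$ this space also contains the kernel. The key step, Proposition~\ref{prop:matrix}, shows that the Malliavin matrix is comparable with $Q$. It needs neither a lower bound on the kernels nor any regularity of them.
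\smallskip

\textbf{(BEL)} Let $\Lambda x=x(T)$, and add to the assumptions of \cite{Pan26} the single condition $Q(t)\gtrsim(T-t)^{2H}I_d$. The coefficients are now only $C^1$. Theorem~\ref{thm:power}~A) gives \eqref{eq:IBP_intro} with an explicit It\^o integral as weight, and
\begin{equation}\label{eq:bound_intro}
\norm{\pi^h}_{L^p(\Omega)}^2\lesssim\frac{\abs{h(T)}^2}{T^{2H}}+\int_0^T\frac{\abs{h(s)-h(T)}^2}{T-s}\ds .
\end{equation}
The right side is finite for constants, for the kernel, and on $\Hh_\alpha$ for every $\alpha<1/2$.
\smallskip

\textbf{($\omega$-BEL)} If $\nabla\sigma$ has modulus of continuity $\omega$, Theorem~\ref{thm:power}~B) gives an explicit weight for more directions. For bounded $h$ the condition is
\begin{equation}\label{eq:omega_intro}
\int_0^T\omega\big((T-s)^H\big)^2\,\frac{\abs{h(s)-h(T)}^2}{T-s}\ds<\infty .
\end{equation}

\textbf{(Optimality)} Theorem~\ref{thm:sharp} shows that \eqref{eq:omega_intro} is necessary among monotone directions, for every $H\in(0,1)$. Hence square-Dini continuity of $\nabla\sigma$ is the sharp condition for smoothing along all continuous curves. Lastly, \cite{Pan26} imposes only upper bounds on the kernels, and Proposition~\ref{prop:degenerate} shows that in this generality differentiability along $\Hh_\alpha$ can fail whenever $\alpha>\beta/2$. Some hypothesis of the kind we add is thus unavoidable.
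\smallskip

Table~\ref{tab} compares the statements.

\begin{table}[ht]
\small\def\arraystretch{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Result}&\textbf{Test functions}&\textbf{Directions}&\textbf{Additional hypotheses}\\\hline
\cite[Thm 4.1]{Pan26}&$\beta$-H\"older&$\Hh_\alpha$, $\alpha<\beta/2$&none\\\hline
\cite[Prop.\ 3.6]{Pan26}&measurable&$L^2$&additive noise, $K_b=K_\sigma$, $Q>0$\\\hline
Theorem \ref{thm:general}&measurable&$\Lambda h\in\Ran Q$&domination, Lipschitz gradients\\\hline
Theorem \ref{thm:power}&measurable&\eqref{eq:bound_intro}, \eqref{eq:omega_intro}&$Q(t)\gtrsim(T-t)^{2H}I_d$\\\hline
\end{tabular}
\medskip
\caption{Hypotheses are listed relative to the standing ones of \cite{Pan26}.}\label{tab}
\end{table}

\subsection{Relevant literature}
Like \cite{Pan26}, we match the tangent process with a directional Malliavin derivative. Identity \eqref{eq:link} below is essentially \cite[Lemma 2.4]{Pan26}, which is traced there to \cite{CD01}. Matching at the terminal time only is the method of Fan \cite{Fan15} and of \cite[Proposition 3.6]{Pan26}, both for additive noise. For Gaussian dynamics, Bolli and de Feo \cite{BdF26} obtain smoothing through an observation operator under a range condition, and Theorem~\ref{thm:general} is a nonlinear counterpart of their result. For the full Markovian lift, Hamaguchi \cite{Ham23} shows that the strong Feller property fails and proves an asymptotic log-Harnack inequality instead.

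Malliavin matrices of equations with memory are usually estimated on a single short interval before the terminal time, using a polynomial lower bound on the variance produced there; see \cite{BP98,BMN19}. Our argument chains infinitely many intervals and avoids such a bound. Controls built from a Gramian are classical, and appear in derivative formulae in \cite{WZ13}. The use of a feedback which explodes at the terminal time to handle multiplicative noise goes back to Wang \cite{Wan11}. The counterexample of Theorem~\ref{thm:sharp} has a coefficient that oscillates faster and faster near the terminal time, in the spirit of Fabes and Kenig \cite{FK81}. We analyse it with the freezing technique of Fournier and Printems \cite{FP10}.

\subsection{Open questions}
We find the minimal regularity of $\sigma$ only for kernels of power type. We do not know whether the Lipschitz condition in Theorem~\ref{thm:general} can be lowered to a square-Dini condition for arbitrary kernels. The necessity of \eqref{eq:omega_intro} is proved for monotone directions only, and oscillating directions may benefit from cancellations. Second order derivatives are not considered here.

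\subsection{Outline}
Section~\ref{sec:setup} fixes the framework and reduces an IBP formula to a linear control problem. General kernels are treated in Section~\ref{sec:general} and kernels of power type in Section~\ref{sec:power}. Section~\ref{sec:sharp} contains the two counterexamples. The proofs of the preliminary lemmas are in Appendix~\ref{sec:app}.

\section{Setup and preliminary results}\label{sec:setup}

\subsection{Notations}
Let $W$ be an $m$-dimensional Brownian motion with augmented filtration $(\Ff_t)$. We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, also for Hilbert-valued variables, and $p$ always ranges over $[2,\infty)$. The constants in $\lesssim$ may depend on $p$ and on the data in the assumptions. They never depend on the initial curve nor, outside Section~\ref{sec:sharp}, on the direction.

Let $\Hf:=L^2([0,T];\RR^m)$. We denote the Malliavin derivative by $\Df$, its adjoint by $\Sk$, and the Sobolev spaces by $(\DD^{k,p},\norm{\cdot}_{k,p})$. We use the following facts from \cite[Sections 1.3 and 1.5]{Nua06}.
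\begin{itemize}
\item[(M1)] The $L^p$ limit of a sequence bounded in $\DD^{k,p}$ belongs to $\DD^{k,p}$ and obeys the same bound.
\item[(M2)] The operator $\Sk$ extends the It\^o integral, and $\norm{\Sk(\eta)}_p\lesssim\norm{\eta}_{1,p}$. If $G\in\DD^{1,2}$ and $\eta\in\operatorname{Dom}\Sk$, then $\Sk(G\eta)=G\Sk(\eta)-\langle\Df G,\eta\rangle_\Hf$, provided $G\eta$ and the right side are square integrable.
\item[(M3)] For progressive $\psi$ one has $\Df_r\int_0^T\psi_s\dW_s=\psi_r+\int_r^T\Df_r\psi_s\dW_s$. Together with the BDG inequality, this gives $\norm{\int_0^T\psi_s\dW_s}_{k,p}^2\lesssim\int_0^T\norm{\psi_s}_{k,p}^2\ds$.
\end{itemize}

\subsection{The equation and its observables}
The next two assumptions hold throughout. They are implied by those of \cite{Pan26}.

\begin{asK}
The kernels $K_b,K_\sigma:[0,T]^2\to\RR^{d\times d}$ are Borel, vanish for $s\ge t$, and satisfy $\abs{K_b(t,s)}+\abs{K_\sigma(t,s)}^2\lesssim(t-s)^{\kappa-1}$ for $s<t$ and some $\kappa\in(0,1]$.
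\end{asK}

\begin{asC}
The maps $b$ and $\sigma$, with values in $\RR^d$ and $\RR^{d\times m}$, are Borel, bounded, and $C^1$ in space with bounded gradients. The matrix $\sigma$ has a bounded Borel right inverse $\xi$.
\end{asC}

For any Borel curve $x$, the process $X^x-x$ solves an SVE with bounded Lipschitz coefficients. Picard iteration gives a unique solution, whose moments are bounded uniformly in $t$ and $x$; see \cite[Theorem 3.1]{Zha10}.

Fix a finite $\RR^{d'\times d}$-valued Borel measure $\Lambda$ on $[0,T]$ and write $\Lambda x:=\int\Lambda(\D t)x(t)$. Define
\[
k_b(s):=\Lambda K_b(\cdot,s),\qquad k_\sigma(s):=\Lambda K_\sigma(\cdot,s),\qquad Q(t):=\int_t^Tk_\sigma(s)k_\sigma(s)^\top\ds,\qquad Q:=Q(0).
\]
By the stochastic Fubini theorem,
\begin{equation}\label{eq:F}
F^x:=\Lambda X^x=\Lambda x+\int_0^Tk_b(s)b(s,X^x_s)\ds+\int_0^Tk_\sigma(s)\sigma(s,X_s^x)\dW_s .
\end{equation}
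From now on $\Phi(x):=\EE[\varphi(F^x)]$. Initial curves and directions are taken in
\[
\Ll:=L^2(\nu;\RR^d),\qquad\nu(\D s):=\abs{\Lambda}(\D s)+w(s)\ds,\qquad w(s):=1+\int_{(s,T]}(t-s)^{\kappa-1}\abs{\Lambda}(\D t).
\]
The measure $\nu$ is finite, so the continuous curves embed continuously in $\Ll$. If $\Lambda x=x(T)$, then $\norm{h}_\Ll^2$ is comparable with $\abs{h(T)}^2+\int_0^T(T-s)^{\kappa-1}\abs{h(s)}^2\ds$.

For $f\ge0$ let $\Ii f(t):=\int_0^t(t-s)^{\kappa-1}f(s)\ds$. The Beta integral and Fubini's theorem give, for $n\geq1$,
\begin{equation}\label{eq:I}
\Ii^nf\le\frac{\Gamma(\kappa)^nT^{(n-1)\kappa}}{\Gamma(n\kappa)}\,\Ii f,\qquad\int\Ii f\,\D\nu\lesssim\int_0^Tf(s)w(s)\ds .
\end{equation}

\subsection{The variational processes}
Fix $x\in\Ll$ and drop it from the notation. Let $B_s$, $S^j_s$ and $\xi_s$ be the values at $(s,X_s)$ of $\nabla b$, of the gradient of the $j$-th column of $\sigma$, and of $\xi$. We abbreviate $S_sz\dW_s:=\sum_jS^j_sz\dW^j_s$ and set
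\[
(\Kk Z)_t:=\int_0^tK_b(t,s)B_sZ_s\ds+\int_0^tK_\sigma(t,s)S_sZ_s\dW_s .
\]

\begin{lemma}\label{lem:linear}
Let $E$ be a separable Hilbert space and let $f$ be a progressive $\RR^d\otimes E$-valued process with $\int\norm{f_t}_p^2\,\nu(\D t)<\infty$. The equation $Z=f+\Kk Z$ has a unique solution in the same class, and
\[
\norm{Z_t}_p^2\lesssim\norm{f_t}_p^2+\Ii\big(\norm{f_\cdot}_p^2\big)(t),\qquad\int\norm{Z_t}_p^2\,\nu(\D t)\lesssim\int\norm{f_t}_p^2\,\nu(\D t).
\]
The same holds with any bounded progressive processes in place of $B$ and $S$.
\end{lemma}

A \emph{control} is a progressive $\RR^d$-valued process $u$ with $\int_0^T\norm{u_s}_p^2\ds<\infty$ for all $p$. For $h\in\Ll$ and a control $u$, we let $Z^{h,u}$ be the solution of
\begin{equation}\label{eq:Z}
Z_t=h(t)+\int_0^tK_\sigma(t,s)u_s\ds+(\Kk Z)_t .
\end{equation}
The \emph{tangent process} is $Y^h:=Z^{h,0}$.

\begin{lemma}\label{lem:malliavin}\leavevmode
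\begin{enumerate}
\item[1)] We have $X_t\in\DD^{1,p}$ and $\sup_t\norm{\Df X_t}_p\lesssim1$. For every $h\in\Ll$ and every control $u$,
\begin{equation}\label{eq:link}
\Lambda Z^{h,u}=\Lambda Y^h+\langle\Df F,\xi u\rangle_\Hf .
\end{equation}
\item[2)] Suppose that $\nabla b,\nabla\sigma$ are Lipschitz in space, uniformly in time. Then $b(t,X_t)$ and $\sigma(t,X_t)$ are bounded in $\DD^{2,p}$, and $B_t,S_t$ are bounded in $\DD^{1,p}$, uniformly in $t$ and $x$. Moreover $\norm{Y^h_t}_{1,p}^2\lesssim\abs{h(t)}^2+\Ii(\abs{h}^2)(t)$.
\end{enumerate}
\end{lemma}

\subsection{Measurable test functions}
Let $\mathcal V$ be a normed space continuously embedded in $\Ll$. We say that \emph{the IBP formula holds along $\mathcal V$ with weight $\pi$} if, for every $x\in\Ll$, the map $h\mapsto\pi^h=\pi^{x,h}$ is linear and bounded from $\mathcal V$ to $L^2(\Omega)$ and, for every Borel $\varphi:\RR^{d'}\to\RR$ of polynomial growth,
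\[
\Phi(x+h)-\Phi(x)=\EE\big[\varphi(F^x)\,\pi^h\big]+o(\norm{h}_{\mathcal V})\qquad\text{as }\norm{h}_{\mathcal V}\to0 .
\]
In particular $\Phi$ is then Fr\'echet differentiable along $\mathcal V$.

\begin{lemma}\label{lem:reduction}
Suppose that for every $x\in\Ll$ there is a linear map $\mathcal V\ni h\mapsto\eta^h\in\operatorname{Dom}\Sk$ such that
\[
\langle\Df F,\eta^h\rangle_\Hf=\Lambda Y^h\qquad\text{and}\qquad\norm{\Sk(\eta^h)}_2\le C\norm{h}_{\mathcal V},
\]
with $C$ independent of $x$. Then the IBP formula holds along $\mathcal V$ with weight $\pi^h=\Sk(\eta^h)$. Moreover $\abs{\Phi(x+h)-\Phi(x)}\le C\norm{\varphi}_\infty\norm{h}_{\mathcal V}$ for bounded Borel $\varphi$.
\end{lemma}

\section{An integration by parts for general kernels}\label{sec:general}

The only structural condition in this section is that the remaining drift is never larger than the remaining noise.

\begin{asD}
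There is $c_D>0$ such that, for all $t\in[0,T]$ and $v\in\RR^{d'}$,
\[
\int_t^T\abs{k_b(s)^\top v}\ds\le c_D\big(v^\top Q(t)v\big)^{1/2}.
\]
\end{asD}

By Cauchy--Schwarz, this holds for every $\Lambda$ if $K_b=K_\sigma$ or $K_b=0$. For $\Lambda x=x(T)$, it also holds as soon as $Q(t)\gtrsim(T-t)^{2\kappa}I_d$. Let
\[
\Ll_0:=\{h\in\Ll:\Lambda h\in\Ran Q\},
\]
and let $Q^{-1/2}$ denote the inverse of $Q^{1/2}$ on $\Ran Q$.

\begin{theorem}\label{thm:general}
Let Assumption Domination hold and let $\nabla b,\nabla\sigma$ be Lipschitz in space, uniformly in time.
\begin{enumerate}
\item[A)] The IBP formula holds along $\Ll_0$, with a weight satisfying $\norm{\pi^h}_p\lesssim\norm{h}_\Ll$. Furthermore
\begin{equation}\label{eq:general_bound}
\norm{\pi^h}_p\le C_p\big(\abs{Q^{-1/2}\Lambda h}+\norm{h}_\infty\big),
\end{equation}
where $C_p$ depends on $\Lambda$ only through $d'$ and $c_D$.
\item[B)] If $h\in\Ll\setminus\Ll_0$, then for every $x$ there is a bounded Borel $\varphi$ such that $\ep\mapsto\Phi(x+\ep h)$ is discontinuous at $0$.
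\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item[i)] If $\Lambda x=x(T)$, then $\Hh_\alpha$ embeds continuously in $\Ll_0$ for all $\alpha<1/2$, whether or not $Q$ is invertible. Indeed $h(T)=\int_0^Tk_\sigma h^*\ds$ is orthogonal to $\ker Q$, and $\abs{h(t)}^2\lesssim t^{\kappa-2\alpha}\norm{h}_{\Hh_\alpha}^2$ by Cauchy--Schwarz. If $Q$ is invertible, $\Ll_0=\Ll$ also contains the columns of $K_\sigma(\cdot,0)$.
\item[ii)] For $b=0$ and $\sigma=I_d$, the smallest $L^2$ norm of a weight is $\abs{Q^{-1/2}\Lambda h}$. The first term of \eqref{eq:general_bound} is therefore optimal up to a constant.
\end{enumerate}
\end{remark}

\subsection{The Malliavin matrix}
The next estimate does not use the Lipschitz continuity of the gradients.

\begin{proposition}\label{prop:matrix}
Let Assumption Domination hold. For every $q\ge1$ there is a constant $C_q$, depending on $\Lambda$ only through $c_D$, such that
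\[
\PP\big(\norm{\Df(v^\top F)}_\Hf\le\ep\big)\le C_q\,\ep^q\qquad\text{for all $\ep>0$ and all $v$ with $v^\top Qv=1$.}
\]
\end{proposition}

\begin{proof}
\step{Step 1: One perturbation per scale.}
Let $a:=k_\sigma^\top v$ and $a_b:=k_b^\top v$. Choose $0=t_0<t_1<\dots$ with $\int_{t_j}^T\abs{a}^2\ds=4^{-j}$, and set
\[
I_j:=[t_j,t_{j+1}],\qquad c_j:=\norm{a}_{L^2(I_j)}=\tfrac{\sqrt3}{2}\,2^{-j},\qquad u^j:=c_j^{-1}a\one_{I_j},\qquad Z^j:=Z^{0,u^j}.
\]
Both $a$ and $a_b$ vanish almost everywhere after $\lim t_j$, the latter by domination. Thus \eqref{eq:Z} and \eqref{eq:link} give
\begin{equation}\label{eq:scales}
\langle\Df(v^\top F),\xi u^j\rangle_\Hf=c_j+\sum_{i\ge j}R_{j,i},\qquad R_{j,i}:=\int_{I_i}a_b^\top B_sZ^j_s\ds+\int_{I_i}a^\top S_sZ^j_s\dW_s .
\end{equation}
Since $u^j$ has unit norm and $\kappa\le1$, we have $\sup_t\abs{\int_0^tK_\sigma(t,s)u^j_s\ds}\lesssim\abs{I_j}^{\kappa/2}$. For $A\in\Ff_{t_j}$ we have $\one_AZ^j=Z^{0,\one_Au^j}$, so Lemma~\ref{lem:linear} yields $\sup_t\norm{\one_AZ^j_t}_p\lesssim\abs{I_j}^{\kappa/2}\PP(A)^{1/p}$. By domination and the BDG inequality,
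\[
\norm{\one_AR_{j,i}}_p\lesssim2^{-i}\abs{I_j}^{\kappa/2}\,\PP(A)^{1/p}.
\]
Consider the events $\Omega_{j,i}:=\{\abs{R_{j,i}}>c_j2^{-(i-j)/2}/8\}\in\Ff_{t_{i+1}}$. Take $p\ge2/\kappa$, so that $\abs{I_j}^{p\kappa/2}\lesssim\abs{I_j}$. Markov's inequality gives
\begin{equation}\label{eq:jump}
\PP(A\cap\Omega_{j,i})\le C\abs{I_j}\,2^{-p(i+1-j)/2}\,\PP(A),\qquad A\in\Ff_{t_j},\quad i\ge j.
\end{equation}

\step{Step 2: Chaining.}
Let $A_n:=\{\norm{\xi}_\infty\norm{\Df(v^\top F)}_\Hf\le c_n/2\}$. On $A_n$, identity \eqref{eq:scales} forces $\sum_{i\ge j}\abs{R_{j,i}}\ge c_j/2$ for each $j\le n$. As $\sum_{l\ge0}2^{-l/2}<4$, for each such $j$ one of the events $\Omega_{j,i}$, $i\ge j$, occurs. Starting at $j=0$ and moving from $j$ to $i+1$, we obtain integers
\[
0=j_0<j_1<\dots<j_{r-1}\le n<j_r
\]
such that $\Omega_{j_l,j_{l+1}-1}$ occurs for all $l<r$. This event belongs to $\Ff_{t_{j_{l+1}}}$. Repeated use of \eqref{eq:jump} therefore bounds the probability of a given chain by $2^{-pj_r/2}\prod_{l<r}(C\abs{I_{j_l}})$. We sum over $j_r$ and over the subsets $\{j_0,\dots,j_{r-1}\}$ of $\{0,\dots,n\}$:
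\[
\PP(A_n)\le\sum_{j>n}2^{-pj/2}\prod_{i=0}^n\big(1+C\abs{I_i}\big)\le e^{CT}\,2^{-pn/2}.
\]
Since $c_n$ is a constant multiple of $2^{-n}$ and $p$ can be taken arbitrarily large, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
If $v\in\ker Q$, then $k_\sigma^\top v=0$ and, by domination, $k_b^\top v=0$ almost everywhere. Hence $F^x-\Lambda x$ and $\Lambda Y^h-\Lambda h$ take values in $\Ran Q$. This proves B): the indicator of $\Lambda x+\Ran Q$ gives $\Phi(x+\ep h)=\one_{\ep=0}$.

For A), let $h\in\Ll_0$ and define the $\Ran Q$-valued variables
\[
\bar F:=Q^{-1/2}(F-\Lambda x),\qquad\bar Y:=Q^{-1/2}\Lambda Y^h .
\]
We have $\int_0^T\abs{Q^{-1/2}k_\sigma}^2\ds\le d'$ and $\int_0^T\abs{Q^{-1/2}k_b}\ds\le d'c_D$. Apply (M3) and Lemma~\ref{lem:malliavin} to \eqref{eq:F} and to the analogous expression of $\Lambda Y^h$. This gives
\begin{equation}\label{eq:normalised}
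\norm{\bar F}_{2,p}\le C_p,\qquad\norm{\bar Y}_{1,p}\le C_p\big(\abs{Q^{-1/2}\Lambda h}+\norm{h}_\infty\big).
\end{equation}
Lemma~\ref{lem:malliavin} and \eqref{eq:I} also give $\norm{\bar Y}_{1,p}\lesssim\norm{h}_\Ll$, with a constant depending on $\Lambda$.

Let $\Sigma$ be the Malliavin matrix of $\bar F$, seen as an operator on $\Ran Q$. Using an $\ep^2$-net of the unit sphere of $\Ran Q$, we get for $\ep<1$
\[
\PP\big(\lambda_{\min}(\Sigma)\le\ep\big)\le C\ep^{-2d'}\sup_{\abs{v}=1}\PP\big(v^\top\Sigma v\le3\ep\big)+\PP\big(\abs{\Sigma}>1/\ep\big).
\]
Proposition~\ref{prop:matrix}, applied to $Q^{-1/2}v$, and \eqref{eq:normalised} show that $\norm{\Sigma^{-1}}_p\le C_p$ for all $p$. Differentiating $(\Sigma+\ep I)^{-1}$ and using (M1), we deduce $\norm{\Sigma^{-1}}_{1,p}\le C_p$. The process
\[
\eta^h:=(\Df\bar F)^\top\Sigma^{-1}\bar Y
\]
satisfies $\langle\Df F,\eta^h\rangle_\Hf=Q^{1/2}\bar Y=\Lambda Y^h$. By (M2) and H\"older's inequality, $\norm{\Sk(\eta^h)}_p\le C_p\norm{\bar Y}_{1,2p}$. Lemma~\ref{lem:reduction} concludes the proof.\qed

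\section{Bismut--Elworthy--Li formulae for kernels of power type}\label{sec:power}

We now drop the Lipschitz condition on the gradients and construct explicit weights. In this section $\Lambda x=x(T)$, so that $k_\sigma=K_\sigma(T,\cdot)$ and $k_b=K_b(T,\cdot)$. For $s<t$ write
\[
\tau_s:=T-s,\qquad\Delta(t,s):=\abs{K_\sigma(t,s)-k_\sigma(s)}^2+\abs{K_b(t,s)-k_b(s)} .
\]

\begin{asP}
There is $H\in(0,1)$ such that Assumption \emph{Kernels} holds with $\kappa=\min(2H,1)$ and, for all $s,t\in[0,T)$,
\begin{gather}
\abs{k_\sigma(s)}\lesssim\tau_s^{H-1/2},\qquad Q(s)\gtrsim\tau_s^{2H}I_d,\label{eq:P1}\\
\int_0^t\Delta(t,r)\dr\lesssim\tau_t^\kappa,\qquad\int_s^T\Delta(r,s)\frac{\D r}{\tau_r}\lesssim\tau_s^{\kappa-1}.\label{eq:P2}
\end{gather}
\end{asP}

The kernels of \cite{Pan26} satisfy $\abs{K_b}+\abs{K_\sigma}^2\lesssim K_H^2$ and $\Delta(t,s)\lesssim\abs{K_H(t,s)-K_H(T,s)}^2$. By scaling, these bounds imply everything above except the lower bound on $Q$. The whole assumption holds for $K_\sigma=K_HI_d$ and $K_b\in\{0,K_\sigma,\one_{s<t}I_d\}$, for any $H\in(0,1)$.

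A \emph{modulus} is a nondecreasing concave function $\omega:(0,\infty)\to[0,\infty)$. We say that $\nabla\sigma$ has modulus $\omega$ if $\abs{\nabla\sigma(s,y)-\nabla\sigma(s,z)}\le\omega(\abs{y-z})$ for all $s$ and $y\ne z$. Let $\theta:=\kappa-H=\min(H,1-H)$, and note that $0<2\theta\le\kappa\le2H$. We define the spaces $\Ee$ and $\Ee_\omega$ by the norms
\begin{align*}
\norm{h}_\Ee^2&:=T^{-2H}\abs{h(T)}^2+\int_0^T\abs{h(s)-h(T)}^2\frac{\D s}{\tau_s},\\
\norm{h}_{\Ee_\omega}^2&:=\abs{h(T)}^2+\int_0^T\big(\omega(\tau_s^H)^2+\tau_s^{2\theta}\big)\abs{h(s)-h(T)}^2\frac{\D s}{\tau_s}.
\end{align*}
The inclusions $\Ee\subset\Ee_\omega\subset\Ll$ are continuous.

\begin{theorem}\label{thm:power}
Let Assumption Power hold.
\begin{enumerate}
\item[A)] The IBP formula holds along $\Ee$ with the It\^o weight
\begin{equation}\label{eq:weightA}
\pi^h=\int_0^T\big\langle\xi_sk_\sigma(s)^\top N_s,\D W_s\big\rangle,
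\end{equation}
where $(Z,N)$ is the solution on $[0,T)$ of the linear system
\begin{equation}\label{eq:system}
\begin{aligned}
Z_t&=h(t)-\int_0^tK_\sigma(t,s)k_\sigma(s)^\top N_s\ds+(\Kk Z)_t,\\
N_t&=Q^{-1}h(T)+\int_0^tQ(s)^{-1}\big(k_b(s)B_sZ_s\ds+k_\sigma(s)S_sZ_s\dW_s\big).
\end{aligned}
\end{equation}
We have $\norm{\pi^h}_p\lesssim\norm{h}_\Ee$. If the constants in the assumptions are fixed, the constant in this bound remains bounded as $T\searrow0$.
\item[B)] If $\nabla\sigma$ has modulus $\omega$, then the IBP formula holds along $\Ee_\omega$ with the weight \eqref{eq:weightB} below, and $\norm{\pi^h}_p\lesssim\norm{h}_{\Ee_\omega}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For an ordinary SDE and a constant direction, \eqref{eq:system} is solved by $N=Y^h/T$ and $Z_t=\tau_tN_t$, so \eqref{eq:weightA} is the classical BEL weight. If $H\le1/2$ and $\omega(r)=Cr$, then $\Ee_\omega=\Ll$.
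\end{remark}

\begin{corollary}\label{cor:directions}
Let Assumption Power hold.
\begin{enumerate}
\item[1)] The space $\Ee$ contains the columns of $K_\sigma(\cdot,0)$ and the curves $h(t)=t^{\gamma-1/2}e$ for all $\gamma>0$ and $e\in\RR^d$. For every $\alpha<1/2$, the space $\Hh_\alpha$ embeds continuously in $\Ee$.
\item[2)] Let $h(t)=t^{\gamma-1/2}e$, $\beta\in[0,1]$, and let $\varphi$ be Borel with $\abs{\varphi(y)-\varphi(z)}\le\abs{y-z}^\beta$ for $y\neq z$. Then, uniformly in $T\le1$,
\[
\abs{D\Phi(x)(h)}\le C_\gamma\,T^{H(\beta-1)}\abs{h(T)}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
1) For the kernel, use the second bound of \eqref{eq:P2} with $s=0$. For the powers, scaling gives $\int_0^T\abs{h(s)-h(T)}^2\D s/\tau_s=c_\gamma\abs{h(T)}^2$ with $c_\gamma<\infty$. For $h\in\Hh_\alpha$, Cauchy--Schwarz gives $\abs{h(T)}\lesssim\norm{h}_{\Hh_\alpha}$ and
\[
\abs{h(t)-h(T)}^2\le\norm{h}_{\Hh_\alpha}^2\Big(\int_0^t\Delta(t,s)s^{-2\alpha}\ds+\int_t^T\abs{k_\sigma(s)}^2s^{-2\alpha}\ds\Big).
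\]
The integral of the bracket against $\D t/\tau_t$ is at most $C\int_0^T\tau_s^{\kappa-1}(1+\log(T/\tau_s))s^{-2\alpha}\ds$, which is finite.

2) The weight is centred, so $D\Phi(x)(h)=\EE[(\varphi(X_T)-\varphi(x(T)))\pi^h]$. It remains to use $\norm{X_T-x(T)}_2\lesssim T^H$ and $\norm{\pi^h}_2\le C_\gamma T^{-H}\abs{h(T)}$.
\end{proof}

\subsection{Steering the tangent process}
We look for a control which brings $Z^{h,u}_T$ to a prescribed value. An adapted control cannot cancel noise that has not yet been observed, so the diffusion coefficient of the target must be close, near $T$, to that of $Z$. The next lemma makes this precise.

\begin{lemma}\label{lem:steer}
Let $h\in\Ll$ and $g:=h-h(T)$. Let $P_t=P_0+\int_0^t\mu_s\ds+\int_0^t\zeta_s\dW_s$ be an $\RR^d$-valued It\^o process with $P_0$ deterministic. Suppose that, for all $p$,
\begin{multline*}
A_p^2:=T^{-2H}\abs{h(T)-P_0}^2+\sup_t\norm{P_t}_p^2\\
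+\int_0^T\Big(\tau_s^{2\theta-1}\abs{g(s)}^2+\tau_s^{1-2H}\norm{\mu_s}_p^2+\tau_s^{-2H}\norm{k_\sigma(s)S_s(P_s+g(s))-\zeta_s}_p^2\Big)\ds<\infty .
\end{multline*}
Then there is a control $u$, linear in $(h,P)$, such that $Z^{h,u}_T=P_T$ and $\int_0^T\norm{u_s}_p^2\ds\lesssim A_p^2$. The constant remains bounded as $T\searrow0$.
\end{lemma}

\begin{proof}
\step{Step 1: The feedback.}
We couple \eqref{eq:Z} with $u_s:=-k_\sigma(s)^\top N_s$, where
\[
N_t=Q^{-1}(h(T)-P_0)+\int_0^tQ(s)^{-1}\big(m^b_s\ds+m^\sigma_s\dW_s\big),\qquad m^b:=k_bBZ-\mu,\quad m^\sigma:=k_\sigma SZ-\zeta .
\]
On $[0,T']$ with $T'<T$, the functions $Q(\cdot)^{-1}$, $k_b$ and $k_\sigma$ are bounded. The pair $(Z,N)$ then solves a linear equation of the type considered in Lemma~\ref{lem:linear}. It is thus well defined on $[0,T)$, and $\norm{N_t}_p$ is locally bounded there. Let
\[
\widetilde Z_t:=h(T)+\int_0^t\big(k_\sigma u+k_bBZ\big)\ds+\int_0^tk_\sigma SZ\dW_s .
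\]
Since $Q'=-k_\sigma k_\sigma^\top$, the product rule gives
\begin{equation}\label{eq:QN}
\widetilde Z_t-P_t=Q(t)N_t .
\end{equation}

\step{Step 2: The energy.}
For $t<T$ let $\mathsf e(t):=\int_0^T\tau_r^{2H-1}\norm{N_{r\wedge t}}_p^2\dr$. By \eqref{eq:P1},
\begin{equation}\label{eq:energy_controls}
\int_0^t\norm{u_s}_p^2\ds+\tau_t^{-2H}\norm{Q(t)N_t}_p^2\lesssim\mathsf e(t).
\end{equation}
The lower bound on $Q$ and the BDG inequality give
\[
\norm{N_r}_p^2\lesssim T^{-4H}\abs{h(T)-P_0}^2+\Big(\int_0^r\tau_s^{-2H}\norm{m^b_s}_p\ds\Big)^2+\int_0^r\tau_s^{-4H}\norm{m^\sigma_s}_p^2\ds .
\]
We insert this in the definition of $\mathsf e$. For the last term we use Fubini's theorem, and for the middle one Hardy's inequality
$\int_0^T\tau_r^{2H-1}(\int_0^rf\ds)^2\dr\le H^{-2}\int_0^T\tau_s^{2H+1}f(s)^2\ds$. This yields
\[
\mathsf e(t)\lesssim A_p^2+\int_0^t\Big(\tau_s^{1-2H}\norm{m^b_s}_p^2+\tau_s^{-2H}\norm{m^\sigma_s}_p^2\Big)\ds .
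\]
Set $V:=Z-P-g$. Then $m^b=k_bB(V+P+g)-\mu$ and $m^\sigma=k_\sigma SV+(k_\sigma S(P+g)-\zeta)$. As $\tau^{1-2H}\abs{k_b}^2\lesssim\tau^{2\theta-1}$ and $\tau^{-2H}\abs{k_\sigma}^2\lesssim\tau^{-1}$, we obtain
\begin{equation}\label{eq:energy_V}
\mathsf e(t)\lesssim A_p^2+\int_0^t\norm{V_s}_p^2\,\frac{\D s}{\tau_s}.
\end{equation}

\step{Step 3: Closing the estimate.}
By \eqref{eq:Z} and \eqref{eq:QN},
\[
V_t=Q(t)N_t+\int_0^t\big(K_\sigma(t,s)-k_\sigma(s)\big)\big(u_s\ds+S_sZ_s\dW_s\big)+\int_0^t\big(K_b(t,s)-k_b(s)\big)B_sZ_s\ds .
\]
Cauchy--Schwarz, BDG, \eqref{eq:energy_controls} and the first bound of \eqref{eq:P2} give
\[
\norm{V_t}_p^2\lesssim\tau_t^\kappa\,\mathsf e(t)+\int_0^t\Delta(t,s)\norm{Z_s}_p^2\ds .
\]
We substitute this in \eqref{eq:energy_V} and use the second bound of \eqref{eq:P2}:
\[
\mathsf e(t)\lesssim A_p^2+\int_0^t\tau_s^{\kappa-1}\big(\mathsf e(s)+\norm{Z_s}_p^2\big)\ds .
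\]
Lemma~\ref{lem:linear}, applied to $Z-Y^h$ on $[0,s]$, and \eqref{eq:energy_controls} give $\norm{Z_s}_p^2\lesssim\norm{Y^h_s}_p^2+\mathsf e(s)$. The same lemma gives $\int_0^T\tau_s^{\kappa-1}\norm{Y^h_s}_p^2\ds\lesssim\norm{h}_\Ll^2\lesssim A_p^2$. Hence
\[
\mathsf e(t)\lesssim A_p^2+\int_0^t\tau_s^{\kappa-1}\mathsf e(s)\ds .
\]
The function $\tau^{\kappa-1}$ is integrable, so Gr\"onwall's lemma yields $\sup_{t<T}\mathsf e(t)\lesssim A_p^2$.

By \eqref{eq:energy_controls}, $u$ is a control with the announced bound, and $Z=Z^{h,u}$. Moreover $\norm{\widetilde Z_t-P_t}_p\lesssim\tau_t^HA_p$. Since $\widetilde Z_t\to Z^{h,u}_T$ and $P_t\to P_T$ as $t\nearrow T$, we conclude that $Z_T^{h,u}=P_T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:power} A)}
Apply Lemma~\ref{lem:steer} with $P=0$. Then $A_p\lesssim\norm{h}_\Ee$ and the closed-loop system is \eqref{eq:system}. By \eqref{eq:link}, $Y^h_T=\langle\Df X_T,-\xi u\rangle_\Hf$. The process $\eta^h:=-\xi u$ is adapted, so $\Sk(\eta^h)$ is the It\^o integral \eqref{eq:weightA}, and $\norm{\Sk(\eta^h)}_p\lesssim\norm{h}_\Ee$ by BDG. We conclude with Lemma~\ref{lem:reduction}.\qed

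\subsection{Proof of Theorem \ref{thm:power} B)}
We steer $Z$ to a product $J_TG_T$. The columns of the matrix $J_T$ will be reachable by adapted controls, and the vector $G_T$ will be Malliavin differentiable.

\step{Step 1: The matrix $J$.}
Let $J$ and its inverse $L$ be the solutions, started at $I_d$, of
\[
\D J_s=\sum_jk_\sigma S^j_sJ_s\dW^j_s,\qquad\D L_s=-\sum_jL_sk_\sigma S^j_s\dW_s^j+\sum_jL_s(k_\sigma S^j_s)^2\ds .
\]
All their moments are bounded because $k_\sigma\in L^2$. Apply Lemma~\ref{lem:steer} with $h=0$ and $P=Je_i$, where $(e_i)$ is the canonical basis. The integral in $A_p^2$ vanishes. With \eqref{eq:link}, we obtain controls $U^i$ such that
\begin{equation}\label{eq:U}
\langle\Df X_T,\xi U^i\rangle_\Hf=J_Te_i,\qquad\int_0^T\norm{U^i_s}_p^2\ds\lesssim1 .
\end{equation}

\step{Step 2: The vector $G$.}
Convolve $\nabla\sigma(s,\cdot)$ with a standard mollifier supported in the ball of radius $r$. The result is within $\omega(r)$ of $\nabla\sigma$ and its gradient is bounded by $C\omega(r)/r$. Let $S^r_s$ be its value at $X_s$, and let $L^r$ solve the equation of $L$ with $S^r$ in place of $S$. Lemma~\ref{lem:malliavin}~1) gives $\norm{\Df S^r_s}_p\lesssim\omega(r)/r$. We apply BDG and Gr\"onwall's lemma, for the finite measure $\abs{k_\sigma}^2\D s$, to the linear equations of $L^r$, $L^r-L$ and $\Df L^r$. This gives, uniformly in $s$ and $r$,
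\begin{equation}\label{eq:mollified}
\norm{L^r_s}_p\lesssim1,\qquad\norm{L^r_s-L_s}_p\lesssim\omega(r),\qquad\norm{\Df L^r_s}_p\lesssim1+\omega(r)/r .
\end{equation}
Let $r(s)$ be the integer power of $2$ lying in $(\tau_s^H/2,\tau_s^H]$. For $h\in\Ee_\omega$ and $g:=h-h(T)$, define
\[
\Theta^j_s:=L^{r(s)}_sk_\sigma(s)S^{r(s),j}_sg(s),\qquad G_t:=\sum_j\int_0^t\Theta^j_s\dW^j_s .
\]
By (M3) and \eqref{eq:mollified},
\begin{equation}\label{eq:G}
\sup_t\norm{G_t}_{1,p}^2\lesssim\int_0^T\tau_s^{2H-1}\big(1+\tau_s^{-H}\omega(\tau_s^H)\big)^2\abs{g(s)}^2\ds\lesssim\norm{h}_{\Ee_\omega}^2 .
\end{equation}

\step{Step 3: The weight.}
The process $P:=JG$ starts at $0$ and has coefficients
\[
\mu=\sum_jk_\sigma S^jJ\Theta^j,\qquad\zeta^j=k_\sigma S^jP+J\Theta^j .
\]
Thus $\norm{\mu_s}_p\lesssim\tau_s^{2H-1}\abs{g(s)}$. Moreover
\[
k_\sigma S^j(P+g)-\zeta^j=J\big(Lk_\sigma S^j-L^{r(\cdot)}k_\sigma S^{r(\cdot),j}\big)g,
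\]
and by \eqref{eq:mollified} the $L^p$ norm of this expression at time $s$ is at most $C\tau_s^{H-1/2}\omega(\tau_s^H)\abs{g(s)}$. Together with \eqref{eq:G}, these bounds give $A_p\lesssim\norm{h}_{\Ee_\omega}$. Lemma~\ref{lem:steer} provides a control $u$, linear in $h$, with $Y^h_T+\langle\Df X_T,\xi u\rangle_\Hf=J_TG_T$. By \eqref{eq:U}, the process $\eta^h:=\xi(\sum_iG^i_TU^i-u)$ satisfies $\langle\Df X_T,\eta^h\rangle_\Hf=Y^h_T$. By (M2), its divergence is
\begin{equation}\label{eq:weightB}
\pi^h=\sum_{i=1}^d\Big(G^i_T\int_0^T\langle\xi_sU^i_s,\D W_s\rangle-\langle\Df G^i_T,\xi U^i\rangle_\Hf\Big)-\int_0^T\langle\xi_su_s,\D W_s\rangle .
\end{equation}
H\"older's and BDG inequalities, \eqref{eq:U} and \eqref{eq:G} give $\norm{\pi^h}_p\lesssim\norm{h}_{\Ee_\omega}$, and Lemma~\ref{lem:reduction} applies.\qed

\section{Can the hypotheses be weakened?}\label{sec:sharp}

In this section $T=1$ and $\Lambda x=x(1)$.

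\subsection{The condition on the direction}

\begin{theorem}\label{thm:sharp}
Let $d=m=1$, $H\in(0,1)$, $K_\sigma=K_H$ and $K_b=0$. Let $\omega$ be a modulus with $\omega(0+)=0$. There is a coefficient $\sigma$ with values in $[1/2,3/2]$ such that $\sigma$ and $\nabla\sigma$ are bounded and jointly continuous, $\nabla\sigma$ has modulus $\omega$, and the following holds. For every monotone $h:[0,1]\to\RR$ outside $\Ee_\omega$, there is a bounded continuous $\varphi$ with
\[
\limsup_{\ep\searrow0}\frac{\abs{\Phi(\ep h)-\Phi(0)}}{\ep}=\infty .
\]
\end{theorem}

Call $h$ \emph{admissible} if $\ep\mapsto\Phi(x+\ep h)$ is differentiable at $0$ for all $x$ and all bounded Borel $\varphi$.

\begin{corollary}\label{cor:dini}
Consider the kernels of Theorem~\ref{thm:sharp}.
\begin{enumerate}
\item[1)] Let $\omega$ be a modulus with $\omega(0+)=0$. Every continuous direction is admissible for every $\sigma$ whose gradient has modulus $\omega$ if and only if $\int_0^1\omega(r)^2\,\D r/r<\infty$.
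\item[2)] A monotone direction is admissible for every $\sigma$ satisfying Assumption Coefficients if and only if it belongs to $\Ee$.
\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:power}, after the change of variable $r=\tau_s^H$. Conversely, suppose that $f$ is bounded and $\int_0^1f(r)^2\D r/r=\infty$. Then $\int_0^1f(r)^2\omega_0(r)^2\D r/r=\infty$ for some bounded nondecreasing $\omega_0$ with $\omega_0(0+)=0$. Passing to the least concave majorant, we may take $\omega_0$ to be a modulus. For 1), take $f=\omega$ and apply Theorem~\ref{thm:sharp} to $h(s)=\omega_0(\tau_s^H)$, $h(1)=0$. For 2), take $f(\tau_s^H)=h(s)-h(1)$ and apply the theorem with the modulus $\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Primes denote derivatives in space, $X:=X^0$, and $k(s):=\tau_s^{H-1/2}$. Constants may depend on $h$.

\step{Step 0: The coefficient.}
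For $j\ge0$ define $s_j$ by $\tau_{s_j}^H=2^{-j}$, and let $I_j:=[s_j,s_{j+1}]$. Let $\chi_j:\RR\to[0,1]$ be continuous, supported in $I_j$ and equal to $1$ on its middle third. With $\omega_j:=\omega(2^{-j})/(2+2\omega(1))$, set
\[
\sigma(s,y):=1+\sum_{j\ge0}\chi_j(s)\,\omega_j2^{-j}\sin(2^jy).
\]
At each time at most one term is nonzero, and $\omega_j\to0$. Hence $\sigma$ and $\sigma'$ are jointly continuous, and
\begin{equation}\label{eq:sigma}
\abs{\sigma-1}\le\min(\tfrac12,\tau_s^H),\qquad\abs{\sigma'}\le1,\qquad\abs{\sigma''}\le\tau_s^{-H}.
\end{equation}
By concavity $\omega_j\min(2,2^jr)\le\omega(r)$, so $\sigma'$ has modulus $\omega$.

For $g\in\Ll$ and smooth $2\pi$-periodic $\psi$, let $\ell_g(\psi):=\EE[\psi'(X_1)Y^g_1]$. By Step~1 of the proof of Lemma~\ref{lem:reduction}, $\ell_h(\psi)$ is the limit of $n\,\EE[\psi(X^{h/n}_1)-\psi(X_1)]$. By the Banach--Steinhaus theorem on the space of continuous periodic functions, it suffices to show that $\ell_h$ is unbounded for the supremum norm.

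For constant $g$, the functional $\ell_g$ is bounded by Theorem~\ref{thm:power}~A). We may therefore assume that $h$ is nonincreasing with $h(1)=0$. Put $a_j:=\omega_jh(s_{j+1})$ and $A_n^2:=\sum_{j\le n}a_j^2$. For $j\ge1$, monotonicity gives $\int_{I_j}\omega(\tau_s^H)^2h(s)^2\D s/\tau_s\lesssim a_{j-1}^2$. Consequently
\begin{equation}\label{eq:An}
\norm{h\one_{[0,s_n]}}_{\Ee_\omega}\lesssim1+A_n\qquad\text{and}\qquad A_n\to\infty .
\end{equation}
Steps 1 to 3 establish that, for some $c,C>0$,
\begin{equation}\label{eq:fourier}
-\ell_h\big(\cos(2^j\cdot)\big)\ge c\,a_j-C\,2^{-j/8},\qquad j\ge0 .
\end{equation}
It is enough to do so for large $j$.

\step{Step 1: Freezing.}
Given $t<1$, let $\epsilon:=\tau_t^H$ and, for $s\ge t$,
\[
\Wh_s:=\int_t^sK_H(s,r)\dW_r,\qquad\bar X_s:=\int_0^tK_H(s,r)\sigma(r,X_r)\dW_r+\Wh_s .
\]
By \eqref{eq:sigma}, $\EE[\abs{X_s-\bar X_s}^2|\Ff_t]\lesssim\epsilon^4$. The variable $\Wh_1$ is Gaussian with variance $\epsilon^2/(2H)$ and is independent of $\Ff_t$. Thus, for $\lambda\ge1$,
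\begin{equation}\label{eq:char}
\big|\EE[e^{i\lambda X_1}|\Ff_t]\big|\le e^{-\lambda^2\epsilon^2/(4H)}+C\lambda\epsilon^2\lesssim\lambda^{-3/4}\qquad\text{if }\tau_t^H=\lambda^{-7/8}.
\end{equation}
In Steps 2 and 3 we take $\lambda:=2^j$ and $e_\lambda(y):=e^{i\lambda y}$, and we define $t<t'$ by
\[
\epsilon=\tau_t^H=\lambda^{-3/4},\qquad\epsilon':=\tau_{t'}^H=\lambda^{-7/8}.
\]
We split $h=h_1+h_2$, where $h_1:=h\one_{[0,t]}$.

\step{Step 2: The early part.}
Let $u$ be the control of Theorem~\ref{thm:power}~A) for $h_1$, and let $Z:=Z^{h_1,u}$. Since $\norm{h_1}_\Ee^2\lesssim j$, Lemmas~\ref{lem:steer} and~\ref{lem:linear} give $\int_0^1\norm{u_s}_2^2\ds+\sup_s\norm{Z_s}_2^2\lesssim j$. We subtract \eqref{eq:Z} at time $1$, where $Z_1=h_1(1)=0$, from \eqref{eq:Z} at time $s$. As $\norm{K_H(1,\cdot)-K_H(s,\cdot)}_{L^2}\lesssim\tau_s^H$, we get
\[
\norm{Z_s}_2^2\lesssim\one_{s\le t}+j\,\tau_s^{2H}.
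\]
By \eqref{eq:system}, $u_r=-k(r)\int_0^rQ(s)^{-1}k(s)S_sZ_s\dW_s$. Therefore
\[
\int_{t'}^1\norm{u_r}_2^2\dr\lesssim\int_0^1\min\Big(1,\frac{\epsilon'^2}{\tau_s^{2H}}\Big)\norm{Z_s}_2^2\,\frac{\D s}{\tau_s}\lesssim\frac{\epsilon'^2}{\epsilon^2}+j^2\epsilon'^2\lesssim\lambda^{-1/4}.
\]
Now $\ell_{h_1}(e_\lambda)=-\EE[e^{i\lambda X_1}\int_0^1\xi_su_s\dW_s]$. We cut the integral at $t'$ and apply \eqref{eq:char} at time $t'$ to the first piece. This gives
\begin{equation}\label{eq:early}
\abs{\ell_{h_1}(e_\lambda)}\lesssim\sqrt j\,\lambda^{-3/4}+\lambda^{-1/8}\lesssim\lambda^{-1/8}.
\end{equation}

\step{Step 3: The late part.}
The process $Y:=Y^{h_2}$ vanishes on $[0,t]$, and $\norm{Y_s-h(s)}_2\lesssim\epsilon$ for $s>t$. Let $\bar Y:=\int_t^1k(s)\sigma'(s,\bar X_s)h(s)\dW_s$, so that $\norm{\bar Y}_2\lesssim\epsilon$. By \eqref{eq:sigma}, $\abs{\sigma'(s,y)-\sigma'(s,z)}^2\lesssim\tau_s^{-H}\abs{y-z}$, hence
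\[
\norm{Y_1-\bar Y}_2^2\lesssim\int_t^1\tau_s^{2H-1}\big(\epsilon^2+\tau_s^{-H}\epsilon^2\big)\ds\lesssim\epsilon^3 .
\]
Replacing $(X_1,Y_1)$ by $(\bar X_1,\bar Y)$ in $\ell_{h_2}(e_\lambda)$ thus costs $O(\lambda\epsilon^{3/2}+\lambda^2\epsilon^3)=O(\lambda^{-1/8})$. Since $\Df_s\bar X_1=k(s)$ for $s>t$, duality gives
\begin{equation}\label{eq:late}
\ell_{h_2}(e_\lambda)=-\frac{\lambda^2}{2}\sum_{l\ge0}\sum_{\pm}\omega_l\int_t^1k(s)^2h(s)\chi_l(s)\,\EE\big[e^{i(\lambda\bar X_1\pm2^l\bar X_s)}\big]\ds+O(\lambda^{-1/8}).
\end{equation}

For $s\in I_l\cap[t,1]$ we have $2^l\norm{\Wh_1-\Wh_s}_2\le C$. Unless $l=j$ and the sign is negative, we also have $\abs{\lambda\pm2^l}\ge\lambda/2$, and so
\[
\norm{\lambda\Wh_1\pm2^l\Wh_s}_2\ge\tfrac\lambda2\norm{\Wh_1}_2-C\ge c\lambda^{1/4}
\]
for large $j$. Conditioning on $\Ff_t$, we see that all these terms together contribute $O(\lambda^2e^{-c\sqrt\lambda})$ to \eqref{eq:late}.

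In the remaining term, $s\in I_j\subset[t,1]$. Write $\bar X_1-\bar X_s=(\Wh_1-\Wh_s)+\Xi_s$, with $\Xi_s$ measurable with respect to $\Ff_t$. By the mean value theorem,
\[
\lambda^2\norm{\Xi_s}_2^2\lesssim\lambda^2\tau_s^2\int_0^t(s-r)^{2H-3}\dr\lesssim\Big(\frac{\tau_s}{s-t}\Big)^{2-2H}.
\]
This tends to $0$ uniformly on $I_j$ as $j\to\infty$, because $\tau_s/\tau_t\le\lambda^{-1/(4H)}$. Hence, for large $j$,
\[
\operatorname{Re}\EE\big[e^{i\lambda(\bar X_1-\bar X_s)}\big]=e^{-\lambda^2\norm{\Wh_1-\Wh_s}_2^2/2}\,\EE[\cos(\lambda\Xi_s)]\ge c .
\]
Finally $\lambda^2\int k^2\chi_j\ds\ge c$, and $h\ge h(s_{j+1})$ on $I_j$. Taking real parts in \eqref{eq:late} and using \eqref{eq:early} proves \eqref{eq:fourier}.

\step{Step 4: Bounded test functions.}
For large $n$ let
\[
f_n(y):=-A_n^{-1}\sum_{j\le n}a_j\cos(2^jy).
\]
Then $\norm{f_n'}_\infty\le2^{n+1}$, and $\ell_h(f_n)\ge cA_n-C$ by \eqref{eq:fourier}. For $l<j$, \eqref{eq:char} gives $\abs{\EE[\cos(2^jX_1)\cos(2^lX_1)]}\lesssim2^{-3j/4}$. It follows that $\EE[f_n(X_1)^2]\lesssim1$.

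Given $M\geq1$, let $\Psi_M$ be a smooth $1$-Lipschitz function which is bounded by $2M$, equals the identity on $[-M,M]$, and satisfies $\abs{z-\Psi_M(z)}\le\abs{z}$. Put $\varphi_n:=\Psi_M\circ f_n$ and $\psi_n:=f_n-\varphi_n$. Then
\[
\EE\abs{\psi_n(X_1)}^{3/2}\le M^{-1/2}\,\EE[f_n(X_1)^2]\lesssim M^{-1/2},\qquad\norm{\psi_n'}_\infty\le2^{n+2}.
\]
We split $h$ at $s_n$. Theorem~\ref{thm:power}~B) with $p=3$ and \eqref{eq:An} give
$\abs{\ell_{h\one_{[0,s_n]}}(\psi_n)}\lesssim M^{-1/3}(1+A_n)$.
The tangent process of $h\one_{(s_n,1]}$ has $L^2$ norm $O(2^{-n})$ at time $1$, so $\abs{\ell_{h\one_{(s_n,1]}}(\psi_n)}\lesssim1$. Fixing $M$ large enough, we obtain
\[
\ell_h(\varphi_n)\ge\tfrac c2A_n-C\longrightarrow\infty,\qquad\norm{\varphi_n}_\infty\le2M .
\]
Thus $\ell_h$ is unbounded, as required.
\end{proof}

\subsection{The condition on the kernels}
The last example shows that the trade-off of \cite[Theorem 4.1]{Pan26} is genuine when the kernels are only bounded from above.

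\begin{proposition}\label{prop:degenerate}
Let $0<\beta<2\alpha<1$. There are kernels and coefficients satisfying the standing assumptions of \cite{Pan26}, a direction $h\in\Hh_\alpha$ with $h(1)=0$, and a $\beta$-H\"older function $\varphi$ such that
\[
\limsup_{\ep\searrow0}\frac{\Phi(\ep h)-\Phi(0)}{\ep}=\infty .
\]
If $\beta<\alpha$, the gradients of the coefficients can be chosen Lipschitz. In particular, Assumption Domination cannot be removed from Theorem~\ref{thm:general}.
\end{proposition}

\begin{proof}
Choose $q\in(1,2]$ and $a$ with $q\beta/2<a<\alpha$, taking $q=2$ if $\beta<\alpha$. For $j\ge1$ let $I_j:=(2^{-j-1},2^{-j}]$ and $z_j:=j2^{-j/2}$. Let $e_j(t)$ be the distance from $t$ to the complement of $(1-\frac1{j+1},1-\frac1{j+2})$. We take $d=m=2$, $\sigma$ the identity matrix, $K_b$ equal to $\one_{s<t}$ times the identity, and
\[
K_\sigma(t,s):=\operatorname{diag}\Big(\sum_je_j(t)\one_{I_j}(s),\,0\Big),\qquad b(t,y):=\Big(0,\,f\Big(y_1-\sum_jz_je_j(t)\Big)\Big).
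\]
Here $f$ is nondecreasing, equal to $\max(z,0)^q$ for $z\le1$, smooth on $(0,\infty)$ and constant on $[2,\infty)$. Both kernels are bounded and Lipschitz in $t\in(s,1]$, uniformly in $s$. Since $K_H$ and $\abs{\partial_tK_H}$ are bounded below when $H<1/2$, the kernel assumption of \cite{Pan26} holds for any such $H$.

Let $h^*(s):=(s^{-a-1/2},0)$. Then $h=(\sum_jm_je_j,0)$, with $m_j$ comparable to $2^{-j(1/2-a)}$. This curve is continuous, vanishes at $1$ and belongs to $\Hh_\alpha$. If $W^1(I_j)$ denotes the increment of $W^1$ over $I_j$, the second component of $X^{\ep h}_1$ is
\[
R_\ep:=\sum_j\int_0^1f\Big(e_j(t)\big(W^1(I_j)+\ep m_j-z_j\big)\Big)\dt .
\]
It is nonnegative and nondecreasing in $\ep$. The event $A:=\{\abs{W^1(I_j)}\le z_j\text{ for all }j\}$ has positive probability, by independence and the Gaussian tail bound. On $A$ we have $R_0=0$. For $\ep_j:=3z_j/m_j$, which is comparable to $j2^{-aj}$, we also have on $A$
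\[
R_{\ep_j}\ge z_j^q\int_0^1e_j(t)^q\dt\gtrsim j^{-6}\,2^{-jq/2}.
\]
With $\varphi(y):=\abs{y_2}^\beta$, it follows that $(\Phi(\ep_jh)-\Phi(0))/\ep_j\gtrsim j^{-7}\,2^{j(a-q\beta/2)}\to\infty$.
\end{proof}

\appendix
\section{Technical proofs}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:linear}}
The BDG, Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:K}
\norm{(\Kk Z)_t}_p^2\le C\,\Ii\big(\norm{Z_\cdot}_p^2\big)(t).
\end{equation}
By \eqref{eq:I}, $\norm{(\Kk^nf)_t}_p\le c_n\,\Ii(\norm{f_\cdot}_p^2)(t)^{1/2}$ for $n\geq1$, with $\sum_nc_n<\infty$. Hence $Z:=\sum_{n\ge0}\Kk^nf$ is a solution and satisfies the first estimate. The second estimate follows from \eqref{eq:I}. The difference of two solutions is fixed by every $\Kk^n$, so it vanishes.\qed

\subsection{Proof of Lemma \ref{lem:malliavin}}
1) The Picard iterates $X^n_t$ converge to $X_t$ in $L^p$. By induction they lie in $\DD^{1,p}$ and, as in \eqref{eq:K},
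\[
\norm{\Df X^{n+1}_t}_p^2\le C+C\,\Ii\big(\norm{\Df X^n_\cdot}_p^2\big)(t).
\]
Iterating and using \eqref{eq:I} bounds these norms uniformly in $n$ and $t$. By (M1) the same bound holds for $X_t$. Differentiating \eqref{eq:SVE}, we find that the $\RR^d\otimes\Hf$-valued process $\Df X$ solves $Z=f+\Kk Z$ with $f_t=K_\sigma(t,\cdot)\sigma(\cdot,X_\cdot)$.

Let $\eta=\chi\one_{(r,r']}$ with $\chi$ bounded and $\Ff_r$-measurable. Since $\Df X_s$ is supported in $[0,s]$, the process $\langle\Df X_s,\eta\rangle_\Hf$ vanishes for $s\le r$, and $\chi$ can be moved inside the It\^o integral. So this process solves $Z=f+\Kk Z$ with $f_t=\int_0^tK_\sigma(t,s)\sigma(s,X_s)\eta_s\ds$. By linearity and density, the same holds for every progressive $\eta\in L^4(\Omega;\Hf)$. For $\eta=\xi u$, uniqueness gives $\langle\Df X_t,\xi u\rangle_\Hf=Z^{0,u}_t$. Adding $Y^h$ and applying $\Lambda$ proves \eqref{eq:link}.

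2) Suppose first that the coefficients are smooth in space with bounded derivatives. The same iteration shows that $X_t\in\DD^{2,p}$ and $Y_t^h\in\DD^{1,p}$. The process $\Df Y^h$ solves $Z=f+\Kk Z$ with
\[
f_t=K_\sigma(t,\cdot)S_\cdot Y^h_\cdot+\int_0^tK_b(t,s)\nabla^2b(s,X_s)(\Df X_s,Y^h_s)\ds+\int_0^tK_\sigma(t,s)\nabla^2\sigma(s,X_s)(\Df X_s,Y^h_s)\dW_s .
\]
By H\"older's inequality and part 1), $\norm{f_t}_p^2\lesssim\Ii(\norm{Y^h_\cdot}_{2p}^2)(t)$. Lemma~\ref{lem:linear} and \eqref{eq:I} then give the bound on $Y^h$. The process $\Df^2X$ solves the same equation with $\Df X$ in place of $Y^h$, except that the first term appears twice, once for each order of the two variables. This free term is bounded in $L^p$, so $\sup_t\norm{\Df^2X_t}_p\lesssim1$. The other bounds follow from the chain rule.

All the constants involve only the suprema of the coefficients and of their first two derivatives. In the general case we mollify $b$ and $\sigma$ in space. These suprema stay bounded, and the coefficients and their gradients converge uniformly. By Lemma~\ref{lem:linear}, the corresponding $X_t$ and $Y^h_t$ converge in $L^p$. We conclude with (M1).\qed

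\subsection{Proof of Lemma \ref{lem:reduction}}
\step{Step 1: Smooth test functions.}
Let $\varphi\in C_b^\infty$. We show, without using the hypothesis of the lemma, that
\begin{equation}\label{eq:chain}
\Phi(x+h)-\Phi(x)=\EE\big[\nabla\varphi(F)\cdot\Lambda Y^h\big]+o(\norm{h}_\Ll).
\end{equation}
The difference $\Delta^h:=X^{x+h}-X^x$ solves a linear equation with free term $h$ and with averaged gradients as coefficients. So $\int\norm{\Delta^h_t}_2^2\,\nu(\D t)\lesssim\norm{h}_\Ll^2$ by Lemma~\ref{lem:linear}. By Taylor's formula, the left side of \eqref{eq:chain} is $\EE[\nabla\varphi(F)\cdot\Lambda\Delta^h]+O(\norm{h}_\Ll^2)$.

The remainder $R:=\Delta^h-Y^h$ solves $R=f+\Kk R$ with
\[
f_t=\int_0^tK_b(t,s)\rho^b_s\ds+\int_0^tK_\sigma(t,s)\rho^\sigma_s\dW_s,
\]
where $\rho=(\rho^b,\rho^\sigma)$ consists of the first order Taylor remainders of $b$ and $\sigma$. We have $\abs{\rho_s}\le\epsilon^h_s\abs{\Delta^h_s}$, where $\epsilon^h$ is uniformly bounded. By continuity of the gradients, $\epsilon^h\to0$ in measure for $\PP\otimes w\,\D s$ as $\norm{h}_\Ll\to0$.

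By Lemma~\ref{lem:linear} and \eqref{eq:I}, the map $\rho\mapsto\EE[\nabla\varphi(F)\cdot\Lambda R]$ is a bounded linear functional on the progressive elements of $L^2(\PP\otimes w\,\D s)$, and it does not depend on $h$. Let $\Upsilon$ represent it. With norms taken in that space, dominated convergence gives
\[
\big|\EE[\nabla\varphi(F)\cdot\Lambda R]\big|\le\norm{\epsilon^h\Upsilon}\,\norm{\Delta^h}=o(\norm{h}_\Ll).
\]
This proves \eqref{eq:chain}. For $h\in\mathcal V$, the hypothesis and duality give
\[
\EE[\nabla\varphi(F)\cdot\Lambda Y^h]=\EE\langle\Df\varphi(F),\eta^h\rangle_\Hf=\EE[\varphi(F)\pi^h].
\]

\step{Step 2: Measurable test functions.}
For $\psi\in C_b^\infty$, integrating the formula of Step 1 along a segment gives
\begin{equation}\label{eq:segment}
\big|\EE\psi(F^{x+h})-\EE\psi(F^x)\big|\le C\norm{h}_{\mathcal V}\Big(\int_0^1\EE\big[\psi(F^{x+\lambda h})^2\big]\,\D\lambda\Big)^{1/2}.
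\end{equation}
Both sides are continuous in $\psi$ for the $L^2$ norm of the finite measure
\[
\operatorname{Law}(F^x)+\operatorname{Law}(F^{x+h})+\int_0^1\operatorname{Law}(F^{x+\lambda h})\,\D\lambda,
\]
and $C_b^\infty$ is dense for this norm. Hence \eqref{eq:segment} holds for every Borel $\psi$ of polynomial growth. This proves the Lipschitz bound of the lemma. It also shows that $h\mapsto\EE\psi(F^{x+h})$ is continuous at $0$ in $\mathcal V$ for every such $\psi$.

Let $\varphi$ be Borel with polynomial growth. Choose $\varphi_n\in C_b^\infty$ such that $\psi_n:=\varphi-\varphi_n$ satisfies $\norm{\psi_n(F^x)}_2\to0$. We apply Step 1 to $\varphi_n$, the bound \eqref{eq:segment} to $\psi_n$, and the continuity just obtained to $\psi_n^2$. This yields
\[
\limsup_{\norm{h}_{\mathcal V}\to0}\frac{\abs{\Phi(x+h)-\Phi(x)-\EE[\varphi(F^x)\pi^h]}}{\norm{h}_{\mathcal V}}\le2C\norm{\psi_n(F^x)}_2 .
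\]
Letting $n\to\infty$ finishes the proof.\qed

\end{document}
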